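\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathrm t}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Nonlinear slices under $C^1$ regularity]{Strong exceptional parameters for nonlinear slices\\ under $C^1$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
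Let $(\Pi_\lambda\colon\Omega\to\R^m)_{\lambda\in U}$, $U\subseteq\R^N$, be a transversal family of maps on a compact metric space, and let $A\subseteq\Omega$ have positive and finite $\cH^s$-measure, $s>m$. For families that are $C^\infty$ in $\lambda$, Orponen and Bushling showed that Marstrand's slicing theorem fails only on a set of parameters of dimension at most $N+m-s$. We prove the same sharp bound, with one exceptional set serving all subsets of $A$, when the family has just one equicontinuous derivative in $\lambda$. For $N\geq2$, equicontinuity cannot be omitted. For smooth families that are transversal of degree $\beta>0$, we remove the strong regularity hypothesis and reduce the error term from order $\beta^{1/3}$ to order $\beta$, which is the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper strengthens Bushling's slicing theorem \cite[Theorem 1.2]{Bu} for the generalized projections of Peres and Schlag \cite{PS}. We begin with a Euclidean special case, which needs no terminology. We write $\dim$ for Hausdorff dimension, $\cH^s$ for Hausdorff measure and $\cL^m$ for Lebesgue measure.

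\begin{thm}\label{thm:euclid}
Let $V\subseteq\R^n$ and $U\subseteq\R^N$ be open, and let $F=F(\omega,\lambda)\colon V\times U\to\R^m$ be $C^2$. Assume that $D_\lambda(D_\omega F\,e)$ has rank $m$ whenever $e\in\R^n\setminus\{0\}$ and $D_\omega F\,e=0$. Let $m<s\leq N+m$, and let $A\subseteq V$ be a Borel set with $0<\cH^s(A)<\infty$. Then there is a set $E\subseteq U$ with $\dim E\leq N+m-s$ such that, for all $\lambda\in U\setminus E$ and all Borel sets $B\subseteq A$ with $\cH^s(B)>0$,
\[
\cL^m\big(\{x\in\R^m:\dim\{\omega\in B:F(\omega,\lambda)=x\}=s-m\}\big)>0.
\]
\end{thm}

In the general setting, $\Omega$ is a compact metric space, $U\subseteq\R^N$ is open, and the hypotheses concern the difference quotients
\[
\Phi_\lambda(\omega,\zeta):=\frac{\Pi_\lambda(\omega)-\Pi_\lambda(\zeta)}{d(\omega,\zeta)},\qquad\omega\neq\zeta,
\]
of a family $(\Pi_\lambda\colon\Omega\to\R^m)_{\lambda\in U}$. Transversality is a condition on the first derivative $D_\lambda\Phi_\lambda$. The theorem of \cite{Bu} also requires \emph{strong regularity}, that is, bounds on the $\lambda$-derivatives of $\Phi_\lambda$ of all orders. We call a family \emph{$C^1$-regular} if, locally in $\lambda$, the functions $\Phi_\lambda(\omega,\zeta)$ and $D_\lambda\Phi_\lambda(\omega,\zeta)$ are uniformly bounded and equicontinuous. No particular modulus of continuity is prescribed. Full definitions are in \S\ref{ss:proj}.

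\begin{thm}\label{thm:C1}
Let $(\Pi_\lambda)_{\lambda\in U}$ be $C^1$-regular and transversal of degree $0$. Let $m<s\leq N+m$, and let $A\subseteq\Omega$ be a Borel set with $0<\cH^s(A)<\infty$. There is a set $E\subseteq U$ with
\[
\dim E\leq N+m-s
\]
such that the following holds for every $\lambda\in U\setminus E$. The measure $\Pi_{\lambda\sharp}(\cH^s|_A)$ is absolutely continuous, and for every Borel set $B\subseteq A$ with $\cH^s(B)>0$,
\[
\dim\big(B\cap\Pi_\lambda^{-1}(x)\big)=s-m
\]
for $\Pi_{\lambda\sharp}(\cH^s|_B)$-almost every $x$, hence for a set of $x\in\R^m$ of positive Lebesgue measure.
\end{thm}

A strongly regular family of degree $0$ is $C^1$-regular, so Theorem \ref{thm:C1} contains the case $\beta=0$ of \cite[Theorem 1.2]{Bu}. As far as we know, even its assertion about absolute continuity is new. The bound $N+m-s$ cannot be lowered in general, as Falconer's examples for orthogonal projections in the plane show \cite{Fa}. Nor can equicontinuity be omitted: without it, for $N\geq2$, the exceptional set may have dimension arbitrarily close to $N$ while $s$ is close to $2$ and $m=1$ (Example \ref{ex:rough}). We do not know whether it can be omitted when $N=1$.

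Our second theorem treats all degrees $\beta$. It uses only the original regularity condition of Peres and Schlag, which constrains the derivatives of $\Phi_\lambda$ only where $\Phi_\lambda$ is small. Whether strong regularity can be relaxed in this way is left open in \cite[\S2.4]{Bu}.

\begin{thm}\label{thm:beta}
Let $(\Pi_\lambda)_{\lambda\in U}$ be transversal and regular of degree $\beta\in[0,1)$, and suppose that
\[
s_\beta:=\frac{s}{1+(2m+2)\beta}\in(m,N+m].
\]
Let $A\subseteq\Omega$ be a Borel set with $0<\cH^s(A)<\infty$. There is a set $E\subseteq U$ with
\[
\dim E\leq N+m-s_\beta
\]
such that the following holds for every $\lambda\in U\setminus E$. The measure $\Pi_{\lambda\sharp}(\cH^s|_A)$ is absolutely continuous, and for every Borel set $B\subseteq A$ with $\cH^s(B)>0$,
\[
\dim\big(B\cap\Pi_\lambda^{-1}(x)\big)\geq(1-\beta)(s_\beta-m)
\]
for $\Pi_{\lambda\sharp}(\cH^s|_B)$-almost every $x$, hence for a set of $x\in\R^m$ of positive Lebesgue measure.
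\end{thm}

These bounds differ from $N+m-s$ and $s-m$ by $O_{N,m}(\beta)$, and Example \ref{ex:snow} shows that a loss of order $\beta$ is necessary in each. The error in \cite{Bu} has order $\beta^{1/3}$. One point in this comparison needs care. The lower bound for the slices is printed in \cite[Theorem 1.2]{Bu} as $(1-\beta)(s-m)$, whereas the proof in \cite[\S4.2]{Bu} ends with $s-m-a\beta^{1/3}$. By Example \ref{ex:snow}, the printed bound does not hold in general for $\beta>0$, so we compare with the second one.

\subsection{Overview and outline}
Slicing theorems for transversal families begin with J\"arvenp\"a\"a, J\"arvenp\"a\"a and Niemel\"a \cite{JJN}, who treated almost every parameter. Orponen \cite{Or} bounded the exceptional set when $N=m=1$. Bushling \cite{Bu} extended this to all $N$ and $m$ and, using an idea of Falconer and Mattila \cite{FM}, made the exceptional set independent of $B$. Both \cite{Or} and \cite{Bu} assume $C^\infty$ dependence on $\lambda$. For projections, Peres and Schlag \cite[Theorem 7.3]{PS} allow finitely many derivatives, but their bound for the exceptional set of absolute continuity then deteriorates with the regularity. More recently, Orponen, Py\"or\"al\"a and Yi \cite{OPY} proved the Furstenberg set theorem for $C^2$ transversal families with $N=m=1$; this concerns dimension rather than positive measure. Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP} obtained a slicing theorem for smooth maps that need not be transversal, with a bound for the slices that depends on the dimension of the set of parameters.

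With a single derivative, repeated integration by parts is unavailable. We replace it by an induction on scales. At frequency $1/\delta$, a ball of radius $r$ in $\Omega$ is paired with a cube of side about $\delta/r$ in $U$. Each step enlarges the ball and shrinks the cube by a fixed factor $K$. Within one step the family is nearly affine in $\lambda$, and the large sieve provides orthogonality. The errors of linearization have no cancellation, so we work in $L^p$ with $p$ close to $1$, where they can be summed trivially at a small cost. The outcome, Lemma \ref{lem:main}, is an inequality of Hausdorff--Young type with the sharp exponent, up to an arbitrarily small loss.

Several ingredients come from elsewhere. The pairing of reciprocal scales underlies the butterfly algorithm \cite{CDY} and Dyatlov and Jin's proof of a fractal uncertainty principle by Dolgopyat's method \cite{DJ}. From \cite{DJ} we also take the device of carrying a derivative norm through the induction. The principle that $L^p$ bounds for the projections of small balls control slices appears, for orthogonal projections, in Mattila \cite{Ma}, who credits Harris with the argument for $p<2$. The Appendix adapts the $L^2$ method of \cite{PS}.

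Definitions are collected in \S\ref{s:background}. Lemma \ref{lem:main} is proved for $C^1$-regular families in \S\ref{s:lemmas} and for smooth families in the Appendix. In \S\ref{s:proof} we deduce Theorems \ref{thm:C1} and \ref{thm:beta}, first for Frostman measures and then in full. Finally, \S\ref{s:apps} contains Theorem \ref{thm:euclid}, an application to normed spaces, and the two examples.

\section{Background}\label{s:background}

We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on the family and on the fixed exponents; subscripts record further dependence. Balls $B(\omega,r)$ are closed, and $\mu|_X$ is the restriction of a measure $\mu$ to $X$. A finite Borel measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(\omega,r))\lesssim_\mu r^s$ for all $\omega$ and $r>0$.

\subsection{Generalized projections}\label{ss:proj}
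Let $\Pi\colon\Omega\times U\to\R^m$ be continuous, and assume that $\lambda\mapsto\Pi_\lambda(\omega)$ is $C^1$ for every $\omega$. We abbreviate $\Phi=\Phi_\lambda(\omega,\zeta)$ and $d=d(\omega,\zeta)$. The symbols $D$ and $\partial^\alpha$ denote derivatives in $\lambda$.

\begin{defn}
Let $\beta\in[0,1)$. Each condition below is required on every compact subset of $U$, uniformly in $\omega\neq\zeta$, with constants that may depend on the compact set.
\begin{enumerate}
\item[\textbf{i.}] The family is \emph{transversal of degree $\beta$} if, for some $c>0$,
\[
|\Phi|\leq cd^\beta\quad\Longrightarrow\quad\det\big[D\Phi\,(D\Phi)\tr\big]\geq c^2d^{2\beta}.
\]
\item[\textbf{ii.}] It is \emph{$C^1$-regular} if $|\Phi|+\|D\Phi\|\lesssim1$ and the functions $\lambda\mapsto D\Phi_\lambda(\omega,\zeta)$, $\omega\neq\zeta$, are equicontinuous.
\item[\textbf{iii.}] It is \emph{regular of degree $\beta$} if $\lambda\mapsto\Pi_\lambda(\omega)$ is $C^\infty$ with $|\partial^\alpha\Pi_\lambda(\omega)|\lesssim_\alpha1$ and, for some $c>0$ and all $\alpha$,
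\[
|\Phi|\leq cd^\beta\quad\Longrightarrow\quad|\partial^\alpha\Phi|\lesssim_\alpha d^{-\beta|\alpha|}.
\]
It is \emph{strongly regular} if the last inequality holds whatever the size of $|\Phi|$.
\end{enumerate}
\end{defn}

\subsection{Pushforwards and slices of measures}
Let $\mu$ be a finite Borel measure on $\Omega$, with pushforward $\Pi_{\lambda\sharp}\mu$. By the disintegration theorem, there are probability measures $\mu_{\lambda,x}$, carried by $\Pi_\lambda^{-1}(x)$, such that $\mu=\int\mu_{\lambda,x}\,d(\Pi_{\lambda\sharp}\mu)(x)$. For a Borel set $X$,
\begin{equation}\label{eq:disint}
d\,\Pi_{\lambda\sharp}(\mu|_X)(x)=\mu_{\lambda,x}(X)\,d\,\Pi_{\lambda\sharp}\mu(x),
\end{equation}
and the conditional measures of $\mu|_X$ are the normalized restrictions of the $\mu_{\lambda,x}$ to $X$.

We say that $\lambda$ is \emph{$t$-good for $\mu$} if $\Pi_{\lambda\sharp}\mu\ll\cL^m$ and, for $\Pi_{\lambda\sharp}\mu$-almost every $x$, the measure $\mu_{\lambda,x}$ vanishes on all Borel sets of dimension less than $t$. The next two facts follow directly from \eqref{eq:disint}.
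\begin{enumerate}
\item[(G1)] If $\lambda$ is $t$-good for $\mu$ and $B$ is a Borel set, then $\dim(B\cap\Pi_\lambda^{-1}(x))\geq t$ for $\Pi_{\lambda\sharp}(\mu|_B)$-almost every $x$.
\item[(G2)] If countably many Borel sets $A_k$ cover $\mu$-almost all of $\Omega$ and $\lambda$ is $t$-good for each $\mu|_{A_k}$, then $\lambda$ is $t$-good for $\mu$.
\end{enumerate}

\subsection{Notation and conventions}
We treat two settings in parallel.
\begin{enumerate}
\item[(I)] The family is $C^1$-regular and transversal of degree $\beta=0$. We put $\sigma:=s$ and $\kappa:=1$.
\item[(II)] The family is transversal and regular of degree $\beta$. We put $\sigma:=s_\beta$ and $\kappa:=1-\beta$.
\end{enumerate}
We rescale the metric so that $\diam\Omega\leq1$. Since $U$ is a countable union of closed cubes, it is enough to consider parameters in one of them, and after an affine change of variables this cube is $Q_0=[0,1]^N$. Let $\cD_j$ be the collection of its closed dyadic subcubes of side $2^{-j}$. In setting (I) there is $c_0\in(0,1]$ such that, on $Q_0$,
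\begin{equation}\label{eq:trans}
|\Phi|\leq c_0\quad\Longrightarrow\quad|(D\Phi)\tr\xi|\geq c_0|\xi|\quad\text{for all }\xi\in\R^m.
\end{equation}

Put $n_0:=m+mN$ and, as in \cite{Or}, $\Psi_\lambda:=(\Pi_\lambda,D\Pi_\lambda)\colon\Omega\to\R^{n_0}$. In both settings $\Psi_\lambda$ is bounded, and transversality gives $|\Psi_\lambda(\omega)-\Psi_\lambda(\zeta)|\gtrsim d^{1+\beta}$. Hence
\begin{equation}\label{eq:box}
\Omega\text{ can be covered by }O(r^{-2n_0})\text{ balls of radius }r,\qquad0<r\leq1.
\end{equation}
In setting (I) the map $\Psi_\lambda$ is bi-Lipschitz, so for $K\geq1$,
\begin{equation}\label{eq:doubling}
\text{an $r$-separated subset of a ball of radius $Kr$ has }O(K^{n_0})\text{ points.}
\end{equation}

For a function $h$ on $\R^m$, write $\tau_yh:=h(\cdot-y)$. Fix a real, even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $B(0,1)$ and $\spt\widehat\varphi\subseteq B(0,2)$. Put $\varphi_\delta:=\delta^{-m}\varphi(\cdot/\delta)$ and $\psi_\delta:=\varphi_\delta-\varphi_{2\delta}$. The Fourier transform of $\psi_\delta$ is supported in the annulus $\mathcal A_\delta:=\{\frac12\leq\delta|\xi|\leq2\}$. Fix also a Schwartz function $\widetilde\psi$ whose Fourier transform equals $1$ on $\mathcal A_1$ and vanishes outside $\{\frac14\leq|\xi|\leq4\}$, and let $P$ be convolution with $\widetilde\psi_\delta:=\delta^{-m}\widetilde\psi(\cdot/\delta)$. Throughout, $1<p\leq2$ and $1/p+1/q=1$, so that $q/p=q-1$.

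\section{A few lemmas}\label{s:lemmas}

\subsection{Technical lemmas}
The first lemma keeps track of spatial localization. For $R>0$, let
\[
w_R(x):=1+|x|/R,\qquad\|h\|_{(R)}:=\|w_Rh\|_{L^p(\R^m)}.
\]

\begin{lem}\label{lem:weights}
Let $0<\delta\leq R$, let $\spt\widehat h\subseteq\mathcal A_\delta$, and let $|y|,|y'|\lesssim R$.
\begin{enumerate}
\item[(a)] We have $\|\tau_yh\|_{(R)}+\delta\|\nabla h\|_{(R)}\lesssim\|h\|_{(R)}$ and $\|\tau_yh-\tau_{y'}h\|_{(R)}\lesssim\delta^{-1}|y-y'|\,\|h\|_{(R)}$.
\item[(b)] We have $\|w_R\tau_yh-\tau_yP(w_Rh)\|_p\lesssim R^{-1}(\delta+|y|)\|h\|_p$.
\item[(c)] Suppose that $q>m$ and $K\geq1$, and that the points $x_T\in\R^m$ satisfy $|x_T|\lesssim KR$ and $|x_T-x_{T'}|\gtrsim R$ for $T\neq T'$. Then, for any functions $G_T$,
\[
\Big\|\sum_T\tau_{x_T}G_T\Big\|_{(KR)}\lesssim\Big(\sum_T\|G_T\|_{(R)}^p\Big)^{1/p}.
\]
\end{enumerate}
The constants do not depend on $\delta$, $R$ or $K$.
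\end{lem}

\begin{proof}
The first estimate in (a) follows from $w_R(x+x')\leq w_R(x)w_R(x')$ and $\nabla h=(\nabla\widetilde\psi_\delta)*h$. The second follows by integrating along the segment from $y$ to $y'$. Since $h=Ph$, the function in (b) equals
\[
\int\widetilde\psi_\delta(z)\big(w_R(x)-w_R(x-y-z)\big)h(x-y-z)\,dz,
\]
and $w_R$ is $R^{-1}$-Lipschitz. For (c), note that $w_{KR}(x)\lesssim1+|x-x_T|/(KR)$, so
\[
\frac{w_{KR}(x)}{w_R(x-x_T)}\lesssim\frac1{1+|x-x_T|/R}+\frac1K.
\]
There are $O(K^m)$ indices $T$, and $q>m$, so the $\ell^q$-norm in $T$ of the right side is bounded uniformly in $x$. Apply H\"older's inequality in $T$ and integrate in $x$.
\end{proof}

The second lemma is a form of the large sieve inequality. Write $[K]:=\{0,\dots,K-1\}^N$.

\begin{lem}\label{lem:sieve}
Let $K\in\Z_+$ and $0<\eps\leq1$. Let $(V_i)$ be a finite family of $m\times N$ matrices with
\[
\|V_i\|\lesssim\delta,\qquad|(V_i-V_{i'})\tr\xi|\gtrsim\frac{\eps\delta}K|\xi|\quad(i\neq i',\ \xi\in\R^m).
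\]
Then, with a constant independent of $K$, $\eps$ and $\delta$, for all $H_i\in L^p(\R^m)$,
\[
\Big(\sum_{u\in[K]}\Big\|\sum_i\tau_{V_iu}PH_i\Big\|_p^q\Big)^{1/q}\lesssim(K/\eps)^{N/q}\Big(\sum_i\|H_i\|_p^p\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
For $(p,q)=(1,\infty)$ this is the triangle inequality. By the Riesz--Thorin theorem for mixed norms \cite{BP}, it remains to treat $p=q=2$. By Plancherel's theorem, it suffices to show that, for $|\xi|\sim\delta^{-1}$, $y_i:=V_i\tr\xi$ and arbitrary complex numbers $c_i$,
\begin{equation}\label{eq:sieve}
\sum_{u\in[K]}\Big|\sum_ic_ie^{-2\pi\mathrm i\,y_i\cdot u}\Big|^2\lesssim(K/\eps)^N\sum_i|c_i|^2.
\end{equation}
Choose a Schwartz function $g\geq0$ on $\R^N$ with $g\geq1$ on $[0,1]^N$ and $\spt\widehat g\subseteq B(0,1)$. We majorize the left side of \eqref{eq:sieve} by the sum over $u\in\Z^N$ with weight $g(u/K)$. By Poisson summation, this is at most a constant times $K^N\sum|c_i||c_{i'}|$, where the sum runs over the pairs with $\operatorname{dist}(y_i-y_{i'},\Z^N)\leq1/K$. The points $y_i$ are bounded and $\gtrsim\eps/K$ apart, so each $i$ belongs to $O(\eps^{-N})$ such pairs. This proves \eqref{eq:sieve}.
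\end{proof}

\subsection{The main lemma}

\begin{lem}\label{lem:main}
In either setting, for every $\eta>0$ there is $p\in(1,2]$ with the following property. Suppose that $\mu(B(\omega,\varrho))\leq\varrho^s$ for all $\omega\in\Omega$ and $\varrho>0$. Let $X\subseteq\Omega$ be a Borel set with $\diam X\leq r\leq1$, let $j\geq1$, and put $\delta:=2^{-j}r^\kappa$. Then
\begin{equation}\label{eq:main}
\sum_{Q\in\cD_j}\sup_{\lambda\in Q}\big\|\psi_\delta*\Pi_{\lambda\sharp}(\mu|_X)\big\|_p^q\lesssim_\eta2^{j(N+\eta)}\,\delta^{\sigma-m}\,\mu(X)^{q-1}.
\end{equation}
\end{lem}

\begin{proof}[Proof in setting \textup{(I)}]
Here $\delta=2^{-j}r$ and $\sigma=s$. Put $n_1:=n_0+N$ and fix an integer $q\geq\max\{2n_1,4n_1N/\eta\}$; this determines $p$. Let $\Lambda$ be a large power of $2$, to be chosen in Step 4, and set
\[
K:=\Lambda^q,\qquad\eps:=\Lambda^{-2n_1}\geq K^{-1}.
\]
\emph{Until $\Lambda$ is chosen, implicit constants do not depend on it unless this is indicated.} By equicontinuity, there is $\vartheta=\vartheta(K)\in(0,K^{-2}]$ such that
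\begin{equation}\label{eq:osc}
\|D\Phi_\lambda(\omega,\zeta)-D\Phi_{\lambda'}(\omega,\zeta)\|\leq K^{-1}
\end{equation}
whenever $\omega\neq\zeta$ and $\lambda,\lambda'\in Q_0$ lie in a common cube of side $\vartheta$.

Each term on the left of \eqref{eq:main} is $O(\delta^{-m}\mu(X)^q)$, and $\mu(X)\leq r^s$. This proves \eqref{eq:main} for the finitely many $j$ with $2^{-j}>\vartheta$. For the other $j$, let $n\geq0$ be the largest integer with $K^n2^{-j}\leq\vartheta$. For $0\leq k\leq n$, define
\[
r_k:=K^{-k}r,\qquad\rho_k:=\eps K^k2^{-j}.
\]
Then
\begin{equation}\label{eq:scales}
r_k\rho_k=\eps\delta,\qquad\rho_k\leq\vartheta,\qquad\delta\leq K^{-2}r_k.
\end{equation}
Let $\cQ_k$ be the collection of closed dyadic subcubes of $Q_0$ of side $\rho_k$.

\medskip\noindent\textsc{Step 1.} We set up the induction. We may assume that $X\neq\varnothing$. Build a tree whose vertices $v$ are labelled by points $z_v\in X$. Level $0$ consists of one point of $X$, and for $1\leq k\leq n$, level $k$ consists of a maximal $r_k$-separated subset of $X$. Give each vertex of level $k+1$ a parent of level $k$ within distance $r_k$. By \eqref{eq:doubling}, every vertex has $O(K^{n_0})$ children. Partition $X$ into Borel sets $X_v\subseteq B(z_v,r_n)$ indexed by the vertices of level $n$. For any other vertex $v$, let $X_v$ be the union of the sets belonging to its children.

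Define functions $F_v(\lambda)$ on $\R^m$ by
\[
F_v(\lambda):=\int_{X_v}\tau_{\Pi_\lambda(\omega)-\Pi_\lambda(z_v)}\psi_\delta\,d\mu(\omega).
\]
They are translates of $\psi_\delta*\Pi_{\lambda\sharp}(\mu|_{X_v})$. They have Fourier support in $\mathcal A_\delta$, and they are $C^1$ in $\lambda$ with respect to each norm $\|\cdot\|_{(R)}$. For $v$ of level $k$ and $Q\in\cQ_k$, put
\[
a(v,Q):=\sup_{\lambda\in Q}\|F_v(\lambda)\|_{(r_k)},\qquad b(v,Q):=\rho_k\sup_{\lambda\in Q}\sum_{l=1}^N\|\partial_{\lambda_l}F_v(\lambda)\|_{(r_k)}.
\]
Thus $\|F_v(\lambda)-F_v(\lambda')\|_{(r_k)}\leq b(v,Q)$ for $\lambda,\lambda'\in Q$. Finally, let
\[
S(v):=\Big(\sum_{Q\in\cQ_k}\big(a(v,Q)+\Lambda^{n_1}b(v,Q)\big)^q\Big)^{1/q}.
\]
We claim that if $v$ has level $k<n$ and $I$ is its set of children, then
\begin{equation}\label{eq:step}
S(v)\lesssim(K/\eps)^{N/q}\Big(\sum_{i\in I}S(i)^p\Big)^{1/p}.
\end{equation}

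To prove this, let $g_i(\lambda):=\Pi_\lambda(z_i)-\Pi_\lambda(z_v)$. Then $|g_i|+\|Dg_i\|\lesssim r_k$ and
\begin{equation}\label{eq:recursion}
F_v(\lambda)=\sum_{i\in I}\tau_{g_i(\lambda)}F_i(\lambda).
\end{equation}
Fix $Q=\lambda_0+[0,\rho_{k+1}]^N\in\cQ_{k+1}$. Its subcubes in $\cQ_k$ are $Q_u:=\lambda_u+[0,\rho_k]^N$, where $\lambda_u:=\lambda_0+\rho_ku$ and $u\in[K]$. Write
\[
\sA:=\Big(\sum_{i\in I}a(i,Q)^p\Big)^{1/p},\qquad\sB:=\Big(\sum_{i\in I}b(i,Q)^p\Big)^{1/p}.
\]
Since $(\#I)^{1/q}\lesssim\Lambda^{n_0}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{i\in I}a(i,Q)\lesssim\Lambda^{n_0}\sA,\qquad\sum_{i\in I}b(i,Q)\lesssim\Lambda^{n_0}\sB.
\end{equation}
We shall also use that $\|\cdot\|_{(r_k)}\leq\|\cdot\|_{(r_{k+1})}$.

\medskip\noindent\textsc{Step 2.} We bound $b(v,Q_u)$; this needs no cancellation. Differentiating \eqref{eq:recursion} gives
\[
\partial_{\lambda_l}F_v=\sum_{i\in I}\tau_{g_i}\big(\partial_{\lambda_l}F_i-\partial_{\lambda_l}g_i\cdot\nabla_xF_i\big).
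\]
By Lemma \ref{lem:weights}(a), \eqref{eq:scales} and \eqref{eq:holder},
\begin{equation}\label{eq:b}
b(v,Q_u)\lesssim\sum_{i\in I}\Big(\frac{\rho_k}{\rho_{k+1}}b(i,Q)+\frac{\rho_kr_k}\delta a(i,Q)\Big)\lesssim\Lambda^{n_0}\big(K^{-1}\sB+\eps\sA\big).
\end{equation}

\medskip\noindent\textsc{Step 3.} We bound $a(v,Q_u)$. Put $V_i:=\rho_kDg_i(\lambda_0)$, so that $\|V_i\|\lesssim\eps\delta$. By \eqref{eq:osc},
\[
|g_i(\lambda_u)-g_i(\lambda_0)-V_iu|\lesssim r_kK^{-1}\rho_{k+1}=\eps\delta.
\]
In \eqref{eq:recursion} at $\lambda=\lambda_u$, replace $F_i(\lambda_u)$ by $F_i(\lambda_0)$, and then $g_i(\lambda_u)$ by $g_i(\lambda_0)+V_iu$. Lemma \ref{lem:weights}(a) and \eqref{eq:holder} show that
\begin{equation}\label{eq:linearize}
\|F_v(\lambda_u)-G_u\|_{(r_k)}\lesssim\Lambda^{n_0}(\sB+\eps\sA),\qquad\text{where }G_u:=\sum_{i\in I}\tau_{g_i(\lambda_0)+V_iu}F_i(\lambda_0).
\end{equation}

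Partition $\R^m$ into a grid of cubes $T$ of diameter $c_0r_{k+1}$, with centres $x_T$. Let $I_T:=\{i\in I:g_i(\lambda_0)\in T\}$, and discard the cubes for which $I_T$ is empty. For $i\in I_T$, set
\[
h_i:=\tau_{g_i(\lambda_0)-x_T}F_i(\lambda_0),\qquad H_i:=w_{r_{k+1}}h_i.
\]
Then $\|H_i\|_p\lesssim a(i,Q)$ and $G_u=\sum_T\tau_{x_T}\sum_{i\in I_T}\tau_{V_iu}h_i$. By \eqref{eq:scales}, we have $\delta+|V_iu|\lesssim K\delta\leq\eps r_{k+1}$. Parts (c) and (b) of Lemma \ref{lem:weights}, with $R=r_{k+1}$, therefore give
\begin{equation}\label{eq:G}
\|G_u\|_{(r_k)}\lesssim M_u+\Lambda^{n_0}\eps\sA,\qquad\text{where }M_u:=\Big(\sum_T\Big\|\sum_{i\in I_T}\tau_{V_iu}PH_i\Big\|_p^p\Big)^{1/p}.
\end{equation}

If $i\neq i'$ belong to the same $I_T$, then $|g_i(\lambda_0)-g_{i'}(\lambda_0)|\leq c_0r_{k+1}\leq c_0d(z_i,z_{i'})$. Hence \eqref{eq:trans} applies to the pair $(z_i,z_{i'})$ at $\lambda_0$, and
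\[
|(V_i-V_{i'})\tr\xi|\geq c_0\rho_kr_{k+1}|\xi|=c_0\frac{\eps\delta}K|\xi|.
\]
So Lemma \ref{lem:sieve} applies to each family $(V_i)_{i\in I_T}$. Since $q\geq p$, Minkowski's inequality lets us take the $\ell^q$-norm in $u$ inside the $\ell^p$-norm in $T$, and we obtain
\begin{equation}\label{eq:M}
\Big(\sum_{u\in[K]}M_u^q\Big)^{1/q}\lesssim(K/\eps)^{N/q}\sA.
\end{equation}

\medskip\noindent\textsc{Step 4.} We close the induction. We have $a(v,Q_u)\leq\|F_v(\lambda_u)\|_{(r_k)}+b(v,Q_u)$ and $\Lambda^{n_1}\leq K$. Therefore \eqref{eq:b}, \eqref{eq:linearize} and \eqref{eq:G} yield
\[
a(v,Q_u)+\Lambda^{n_1}b(v,Q_u)\lesssim M_u+\Lambda^{n_0}\sB+\Lambda^{n_0+n_1}\eps\sA.
\]
Take the $\ell^q$-norm over the $K^N$ values of $u$. This multiplies the last two terms by $K^{N/q}=\Lambda^N$. By \eqref{eq:M} and the identity $\Lambda^{2n_1}\eps=1$, the resulting norm is
\[
\lesssim(K/\eps)^{N/q}\big(\sA+\Lambda^{n_1}\sB\big)\lesssim(K/\eps)^{N/q}\Big(\sum_{i\in I}\big(a(i,Q)+\Lambda^{n_1}b(i,Q)\big)^p\Big)^{1/p}.
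\]
Now take the $\ell^q$-norm over $Q\in\cQ_{k+1}$ and use Minkowski's inequality again. This proves \eqref{eq:step}.

Let $C$ be the constant in \eqref{eq:step}, which does not depend on $\Lambda$. Choose $\Lambda$ so large that $C^q\leq K^{\eta/2}$. Since $(K/\eps)^N=K^{N+2n_1N/q}\leq K^{N+\eta/2}$, iterating \eqref{eq:step} from the root $o$ gives
\begin{equation}\label{eq:iterate}
S(o)^q\leq K^{n(N+\eta)}\Big(\sum_{v\text{ of level }n}S(v)^p\Big)^{q/p}.
\end{equation}
By the maximality of $n$, we have $r_n\lesssim_\Lambda\delta$ and $\#\cQ_n\lesssim_\Lambda1$. For $v$ of level $n$, the translations in the definition of $F_v$ and their $\lambda$-derivatives are $O(r_n)$, and $\|\psi_\delta\|_{(r_n)}\lesssim\delta^{-m/q}$. Thus Lemma \ref{lem:weights}(a) and the bound $\mu(X_v)\leq r_n^s$ give
\[
S(v)\lesssim_\Lambda\delta^{-m/q}\mu(X_v)\lesssim_\Lambda\delta^{(s-m)/q}\mu(X_v)^{1/p}.
\]
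Insert this into \eqref{eq:iterate} and use $K^n\leq2^j$. We get $S(o)^q\lesssim_\Lambda2^{j(N+\eta)}\delta^{s-m}\mu(X)^{q-1}$. The cubes of $\cQ_0$ subdivide those of $\cD_j$, so the left side of \eqref{eq:main} is at most $S(o)^q$.
\end{proof}

\section{Proofs of Theorems \ref{thm:C1} and \ref{thm:beta}}\label{s:proof}

\subsection{The version for Frostman measures}

\begin{thm}\label{thm:frostman}
In either setting, let $m<\sigma\leq N+m$ and let $\mu$ be an $s$-Frostman measure on $\Omega$. The set of $\lambda\in U$ that are not $\kappa(\sigma-m)$-good for $\mu$ has dimension at most $N+m-\sigma$.
\end{thm}

\begin{proof}
We may assume that $\Omega=\spt\mu$ and that the Frostman constant is $1$. Fix $\eta>0$ and $0<t<t'<\kappa(\sigma-m)$, and take $p$ from Lemma \ref{lem:main}. We show that every $\lambda\in Q_0$ outside a set of dimension at most $N+m-\sigma+3\eta$ is $t$-good. The theorem follows by letting $\eta\to0$ and then letting $t$ increase to $\kappa(\sigma-m)$ along a sequence.

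\medskip\noindent\textsc{Step 1.} We construct the exceptional set. In setting (II) the space $\Omega$ need not be doubling, so we use weighted covers. For $i\geq2$, let $r_i:=5^{-i}$ and let $Z_i$ be a maximal $r_i$-separated subset of $\Omega$. Partition $\Omega$ into Borel sets $Y_z\subseteq B(z,r_i)$, $z\in Z_i$, and put
\[
X_z:=B(z,3r_i),\qquad c_z:=\mu(Y_z)/\mu(X_z),
\]
suppressing the dependence on $i$. Then $\sum_zc_z\mu(X_z)=\mu(\Omega)$. We drop the points $z$ with $c_z=0$; the remaining balls cover $\mu$-almost all of $\Omega$. For $j\geq0$, let $\delta_{i,j}:=2^{-j}(6r_i)^\kappa$, and for $j\geq1$ define
\[
G_{i,j}(\lambda):=\Big(\sum_{z\in Z_i}c_z\big\|\psi_{\delta_{i,j}}*\Pi_{\lambda\sharp}(\mu|_{X_z})\big\|_p^p\Big)^{1/p}.
\]
By Minkowski's inequality and Lemma \ref{lem:main},
\[
\sum_{Q\in\cD_j}\sup_QG_{i,j}^q\lesssim2^{j(N+m-\sigma+\eta)}r_i^{\kappa(\sigma-m)}.
\]
Call $Q\in\cD_j$ \emph{$(i,j)$-bad} if $\sup_QG_{i,j}^q>2^{-j\eta}r_i^{t'}$. The number of such cubes is $O\big(2^{j(N+m-\sigma+2\eta)}r_i^{\kappa(\sigma-m)-t'}\big)$, so
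\[
\sum_{i,j}\ \sum_{Q\ (i,j)\text{-bad}}(\diam Q)^{N+m-\sigma+3\eta}<\infty.
\]
Let $E$ be the set of $\lambda$ that lie in an $(i,j)$-bad cube for infinitely many pairs $(i,j)$. The tails of this series show that $E$ has zero $(N+m-\sigma+3\eta)$-dimensional Hausdorff content. Hence $\dim E\leq N+m-\sigma+3\eta$.

\medskip\noindent\textsc{Step 2.} Fix $\lambda\in Q_0\setminus E$. Each $G_{i,j}(\lambda)$ is finite, so $G_{i,j}(\lambda)\lesssim_\lambda(2^{-j\eta}r_i^{t'})^{1/q}$ for all $i$ and $j$. For the low frequencies, $s-m\kappa>t'$ implies
\[
\big\|\varphi_{\delta_{i,0}}*\Pi_{\lambda\sharp}(\mu|_{X_z})\big\|_p^p\lesssim r_i^{-m\kappa(p-1)}\mu(X_z)^p\lesssim r_i^{t'(p-1)}\mu(X_z).
\]
Every finite measure $\nu$ on $\R^m$ equals $\varphi_{\delta_{i,0}}*\nu+\sum_{j\geq1}\psi_{\delta_{i,j}}*\nu$ as a distribution. Summing over $j$, we find that each $\Pi_{\lambda\sharp}(\mu|_{X_z})$ has a density $f_z\in L^p$, and that
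\begin{equation}\label{eq:local}
\sum_{z\in Z_i}c_z\|f_z\|_p^p\lesssim_\lambda r_i^{t'(p-1)}\qquad(i\geq2).
\end{equation}
In particular, $\Pi_{\lambda\sharp}\mu$ is absolutely continuous. Let $f$ be its density.

\medskip\noindent\textsc{Step 3.} We estimate the conditional measures $\mu_x:=\mu_{\lambda,x}$. By \eqref{eq:disint}, $f_z(x)=f(x)\mu_x(X_z)$ almost everywhere. If $Y_z$ meets $B(\omega,r_i)$, then $B(\omega,r_i)\subseteq X_z\subseteq B(\omega,r_{i-1})$, where $r_{i-1}=5r_i$. The weights $c_z$ of these $z$ therefore add up to at least
\[
\theta_i(\omega):=\mu(B(\omega,r_i))/\mu(B(\omega,r_{i-1})).
\]
It follows that
\[
\sum_zc_z\mu_x(X_z)^p=\int\sum_{z:\,\omega\in X_z}c_z\mu_x(X_z)^{p-1}\,d\mu_x(\omega)\geq\int\theta_i(\omega)\mu_x(B(\omega,r_i))^{p-1}\,d\mu_x(\omega).
\]
Multiply by $r_i^{-t(p-1)}f(x)^p$, integrate in $x$, and sum over $i$. By \eqref{eq:local} the result is finite. Hence, for $\Pi_{\lambda\sharp}\mu$-almost every $x$ and $\mu_x$-almost every $\omega$,
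\begin{equation}\label{eq:theta}
\theta_i(\omega)\,\mu_x(B(\omega,r_i))^{p-1}\lesssim_{\lambda,\omega}r_i^{t(p-1)}\qquad\text{for all }i\geq2.
\end{equation}

It remains to remove the factor $\theta_i$. Put $L:=2n_0+1$. By \eqref{eq:box}, the set of $\omega$ with $\mu(B(\omega,r_n))<r_n^L$ has $\mu$-measure $O(r_n)$. By the Borel--Cantelli lemma, we may therefore assume in \eqref{eq:theta} that $\mu(B(\omega,r_n))\geq r_n^L$ for all large $n$. Fix $0<\epsilon<1$. For large $n$, the product of the numbers $\theta_i(\omega)$ with $(1-\epsilon)n<i\leq n$ telescopes and is at least $r_n^L$, because $\mu(\Omega)\leq1$. It has at least $\epsilon n$ factors, so one of them satisfies $\theta_i(\omega)\geq5^{-L/\epsilon}$. For that $i$, \eqref{eq:theta} gives
\[
\mu_x(B(\omega,r_n))\leq\mu_x(B(\omega,r_i))\lesssim_{\lambda,\omega,\epsilon}r_i^t\leq r_n^{(1-\epsilon)t}.
\]
Thus the lower local dimension of $\mu_x$ is at least $t$ at $\mu_x$-almost every point. By the mass distribution principle, $\mu_x$ vanishes on sets of dimension less than $t$. So $\lambda$ is $t$-good.
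\end{proof}

\subsection{The full version}
We use the decomposition of Falconer and Mattila \cite{FM}, as in \cite{Bu}.

\begin{proof}[Proof of Theorems \ref{thm:C1} and \ref{thm:beta}]
Let $\mu:=\cH^s|_A$. Since $\cH^s(A)<\infty$, we have $\limsup_{r\to0}r^{-s}\mu(B(\omega,r))<\infty$ for $\mu$-almost every $\omega$ \cite[2.10.19]{Fe}. Hence the Borel sets
\[
A_k:=\{\omega\in A:\mu(B(\omega,r))\leq kr^s\text{ for all }r>0\},\qquad k\in\Z_+,
\]
cover $\mu$-almost all of $\Omega$. A ball that meets $A_k$ lies in a ball of twice the radius centred in $A_k$, so $\mu|_{A_k}$ is $s$-Frostman. Let $E$ be the union over $k$ of the exceptional sets given by Theorem \ref{thm:frostman} for the nonzero measures $\mu|_{A_k}$. Then $\dim E\leq N+m-\sigma$. By (G2), every $\lambda\notin E$ is $\kappa(\sigma-m)$-good for $\mu$. This gives absolute continuity, and (G1) gives the lower bounds for all $B$ at once.

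In setting (I), each $\Pi_\lambda$ is Lipschitz. Eilenberg's inequality \cite[2.10.25]{Fe} then gives $\cH^{s-m}(A\cap\Pi_\lambda^{-1}(x))<\infty$ for $\cL^m$-almost every $x$. This is the upper bound in Theorem \ref{thm:C1}.
\end{proof}

\section{Applications and examples}\label{s:apps}

\subsection{Level sets of $C^2$ maps}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Fix a closed cube $Q\subset U$ and a closed ball $W\subset V$. By compactness and the rank hypothesis, there is $c>0$ such that
\[
|D_\omega F\,e|+|(D_\lambda D_\omega F\,e)\tr\xi|\geq2c
\]
on $W\times Q$, for all unit vectors $e$ and $\xi$. Let $\Omega\subseteq W$ be a closed ball and let $\Pi_\lambda:=F(\cdot,\lambda)|_\Omega$. With $e:=(\omega-\zeta)/|\omega-\zeta|$,
\[
\Phi_\lambda(\omega,\zeta)=\int_0^1D_\omega F\big(\zeta+t(\omega-\zeta),\lambda\big)e\,dt.
\]
Since $D_\omega F$ and $D_\lambda D_\omega F$ are uniformly continuous on $W\times Q$, the family is $C^1$-regular on the interior of $Q$. For the same reason, $|\Phi|+|(D\Phi)\tr\xi|\geq c$ if $\Omega$ is small enough, so the family is transversal of degree $0$.

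Cover $U$ by the interiors of countably many cubes $Q$ and, for each of them, cover $V$ by countably many such balls $\Omega$. Let $E$ be the union of the exceptional sets given by Theorem \ref{thm:C1} for those sets $A\cap\Omega$ that have positive measure. If $\lambda\notin E$ and $\cH^s(B)>0$, then $\cH^s(B\cap\Omega)>0$ for one of the balls associated with a cube whose interior contains $\lambda$. This gives the lower bound. The upper bound is again Eilenberg's inequality.
\end{proof}

\begin{cor}
Let $\|\cdot\|$ be a norm on $\R^n$, $n\geq2$, whose unit sphere is $C^2$ with positive curvature. Let $1<s\leq n$, and let $A\subseteq\R^n$ be a Borel set with $0<\cH^s(A)<\infty$. For all $\lambda\in\R^n$ outside a set of dimension at most $n+1-s$, every Borel set $B\subseteq A$ with $\cH^s(B)>0$ meets the sphere $\{\omega:\|\omega-\lambda\|=x\}$ in dimension $s-1$ for a set of radii $x$ of positive length.
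\end{cor}

\begin{proof}
Let $F(\omega,\lambda):=\|\omega-\lambda\|$ for $\omega\neq\lambda$. If $e\neq0$ and $D_\omega F\,e=0$, then $e$ is tangent to the sphere through $\omega$ centred at $\lambda$. By the curvature assumption, the Hessian of the norm does not annihilate $e$, so $D_\lambda(D_\omega F\,e)\neq0$. Apply Theorem \ref{thm:euclid} to all pairs $V,U$ of disjoint open balls with rational centres and radii, and take the union of the exceptional sets.
\end{proof}

\subsection{Sharpness}

\begin{ex}[Losses of order $\beta$ are necessary]\label{ex:snow}
Let $1<s_0<2$, and let $\Omega\subset\R^2$ be compact with $0<\cH^{s_0}(\Omega)<\infty$. Equip $\Omega$ with the metric $d(\omega,\zeta):=|\omega-\zeta|^{1/(1+\beta)}$, and let $\Pi_\lambda(\omega):=\omega\cdot(\cos\lambda,\sin\lambda)$. Then $\Phi=d^\beta e\cdot(\cos\lambda,\sin\lambda)$ for a unit vector $e$, so the family is transversal and strongly regular of degree $\beta$. The new metric multiplies dimensions by $1+\beta$, and in it $0<\cH^s(\Omega)<\infty$ for $s:=(1+\beta)s_0$.

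By Eilenberg's inequality in the Euclidean metric, for \emph{every} $\lambda$ almost every slice has $d$-dimension at most
\[
(1+\beta)(s_0-1)=s-1-\beta.
\]
For $s<2$ and $\beta>0$, this is less than $(1-\beta)(s-1)$. Moreover, by the sharpness of Falconer's estimate \cite{Fa}, $\Omega$ can be chosen so that $\Pi_\lambda(\Omega)$ is null for a set of $\lambda$ of dimension arbitrarily close to $2-s_0=2-s/(1+\beta)$.
\end{ex}

\begin{ex}[Equicontinuity is necessary]\label{ex:rough}
Let $N\geq2$, $m=1$ and $0<\epsilon<\frac12$, and let $U$ be the open unit ball of $\R^N$. We construct a family that satisfies every hypothesis of Theorem \ref{thm:C1} except equicontinuity, with $A=\Omega$ and $s>2-\epsilon$. For this family, $\cL^1(\Pi_\lambda(\Omega))=0$ for all $\lambda$ in a set $\Gamma$ with $\dim\Gamma\geq N-\epsilon>N+1-s$.

For small $\varrho$, choose at least $\varrho^{-(N-\epsilon)}$ disjoint closed balls $B_l=B(y_l,\varrho)\subset U$ whose centres lie on distinct lines parallel to the $\lambda_N$-axis. Let $\Gamma$ be the self-similar set generated by the maps $\lambda\mapsto y_l+\varrho\lambda$. Then $\dim\Gamma\geq N-\epsilon$.

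There is a smooth diffeomorphism $H$ of $\R^N$, equal to the identity outside a compact subset of $U$, whose last coordinate satisfies $H_N(\lambda)=\lambda_N-(y_l)_N$ on each $B_l$. To obtain it, first contract each $B_l$ about $y_l$ in the first $N-1$ coordinates, until the resulting ellipsoids lie in disjoint vertical cylinders. Then slide each ellipsoid along its cylinder until its centre reaches $\{\lambda_N=0\}$. After multiplication by cutoffs, both motions are flows of vector fields with compact support in $U$.

Put $\theta_1:=H_N$. Define $\theta_{n+1}:=\theta_1$ outside the balls $B_l$, and
\[
\theta_{n+1}(y_l+\varrho\lambda):=\varrho\,\theta_n(\lambda)\qquad\text{for }|\lambda|\leq1.
\]
Each $\theta_n$ equals $\lambda_N$ near $\partial U$, so these functions are smooth. By induction, $\nabla\theta_n$ takes only values taken by $\nabla\theta_1$. Hence, uniformly in $n$,
\[
|\theta_n|\leq1\ \text{ and }\ |\nabla\theta_n|\sim1\ \text{ on }U,\qquad|\theta_n|\leq\varrho^{n-1}\ \text{ on }\Gamma.
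\]

Let $K>L$ be integers, with $L/K$ small in terms of these bounds and with $K$ so large that $s:=2\log L/\log K>2-\epsilon$. Let $\Omega\subset\R^2$ be the self-similar set of points $\omega=\sum_{k\geq1}K^{-k}(u_k,v_k)$ with digits $u_k,v_k\in\{0,\dots,L-1\}$. Then $0<\cH^s(\Omega)<\infty$. Define
\[
\Pi_\lambda(\omega):=\sum_{k\geq1}K^{-k}\big(u_k+v_k\theta_{k^2}(\lambda)\big).
\]
The series converges in $C^1(U)$. Suppose that the digits of $\omega$ and $\zeta$ first differ in position $k$, by $(u,v)$, and let $M:=\max\{|u|,|v|\}\geq1$. The later positions contribute $O(K^{-k}L/K)$ to $\omega-\zeta$, to $\Pi_\lambda(\omega)-\Pi_\lambda(\zeta)$ and to its gradient. Hence $|\omega-\zeta|\sim K^{-k}M$ and $|\Phi|+|D\Phi|\lesssim1$. If $|v|\leq M/2$, then $|\Phi|\gtrsim1$, and otherwise $|D\Phi|\gtrsim1$. So the family is transversal of degree $0$.

For $\lambda\in\Gamma$, the value $\Pi_\lambda(\omega)$ is determined up to $O(K^{-n})$ by $u_1,\dots,u_n$ and the first $O(\sqrt n)$ digits $v_k$. Thus $\Pi_\lambda(\Omega)$ is covered by $L^{n+O(\sqrt n)}$ intervals of length $O(K^{-n})$. Since $L<K$, it is null.
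\end{ex}

\section*{Appendix. Proof of Lemma \ref{lem:main} in setting (II)}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We take $p=q=2$. Put $\gamma:=1+(2m+2)\beta$, so that $\sigma=s/\gamma$, and recall that $\delta=2^{-j}r^{1-\beta}$. Fix $\rho\in C_c^\infty(U)$ with $\rho\geq0$ and $\rho=1$ on $Q_0$. Let $c$ be a constant for which the transversality and regularity conditions both hold on $\spt\rho$. With $k:=\psi_1*\psi_1$,
\[
h(\lambda):=\big\|\psi_\delta*\Pi_{\lambda\sharp}(\mu|_X)\big\|_2^2=\delta^{-m}\iint_{X\times X}k(d\,\Phi/\delta)\,d\mu(\omega)\,d\mu(\zeta).
\]
Let $\chi\in C_c^\infty(\R^m)$ equal $1$ on $B(0,\frac14)$ and be supported in $B(0,\frac12)$. Write $h=h_1+h_2$, where
\[
h_1(\lambda):=\delta^{-m}\iint_{\{(\omega,\zeta)\in X\times X\,:\,d^\gamma>\delta\}}k(d\,\Phi/\delta)\,\chi\big(\Phi/(cd^\beta)\big)\,d\mu(\omega)\,d\mu(\zeta).
\]
We shall differentiate only $h_1$, whose integrand is supported where the regularity condition applies. This is why strong regularity is not needed. Fix an integer $M>\max\{\sigma,N\sigma/\eta\}$. The Frostman condition and a dyadic decomposition give
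\begin{equation}\label{eq:frostint}
\iint_{X\times X}(1+d^\gamma/\delta)^{-M}\,d\mu\,d\mu\lesssim\delta^\sigma\mu(X).
\end{equation}

\medskip\noindent\textsc{Step 1.} We bound $h_2$ pointwise. A pair contributes to $h_2$ only if $d^\gamma\leq\delta$ or $|d\,\Phi|\geq cd^{1+\beta}/4\gtrsim d^\gamma$. In both cases $|k(d\,\Phi/\delta)|\lesssim(1+d^\gamma/\delta)^{-M}$. By \eqref{eq:frostint},
\begin{equation}\label{eq:h2}
\sup_\lambda|h_2(\lambda)|\lesssim\delta^{\sigma-m}\mu(X).
\end{equation}

\medskip\noindent\textsc{Step 2.} We bound $h_1$ in $L^1$. Fix a pair with $d^\gamma>\delta$ and a frequency $\xi\in\spt\widehat k$, so that $|\xi|\sim1$. Put
\[
\phi:=\xi\cdot\Phi,\qquad u:=\rho\,\chi\big(\Phi/(cd^\beta)\big),\qquad L:=d^{-(m+2)\beta}.
\]
On $\spt u$, the $m$ singular values of $D\Phi$ are $O(d^{-\beta})$ and their product is at least $cd^\beta$. Hence $|\nabla\phi|\gtrsim d^{m\beta}$. For $|\alpha|\geq1$, regularity gives
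\[
|\partial^\alpha\nabla\phi|\lesssim d^{-\beta(|\alpha|+1)}\lesssim|\nabla\phi|\,L^{|\alpha|},\qquad|\partial^\alpha u|\lesssim d^{-2\beta|\alpha|}\leq L^{|\alpha|}.
\]
So the vector field $Y:=\nabla\phi/|\nabla\phi|^2$ satisfies $|\partial^\alpha Y|\lesssim d^{-m\beta}L^{|\alpha|}$ on $\spt u$, for all $\alpha$. Integrating by parts $M$ times along $Y$ yields
\[
\Big|\int u\,e^{2\pi\mathrm i(d/\delta)\phi}\,d\lambda\Big|\lesssim\Big(\frac\delta d\,d^{-m\beta}L\Big)^M=(\delta/d^\gamma)^M.
\]
Fourier inversion for $k$ and \eqref{eq:frostint} now give $|\int\rho h_1|\lesssim\delta^{\sigma-m}\mu(X)$. Since $h\geq0$, we have $|h_1|\leq h+|h_2|\leq h_1+2|h_2|$. Together with \eqref{eq:h2}, this shows that
\begin{equation}\label{eq:h1}
\int_{Q_0}|h_1|\,d\lambda\lesssim\delta^{\sigma-m}\mu(X).
\end{equation}

\medskip\noindent\textsc{Step 3.} We bound the derivatives of $h_1$. For the pairs that occur in $h_1$, we have $\delta<d^{1+\beta}$ and $d\leq r$. Hence $d^{-2\beta}\leq d^{1-\beta}/\delta\leq2^j$. On the support of the cutoff, for $|\alpha|\geq1$,
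\[
|\partial^\alpha(d\,\Phi/\delta)|\lesssim\frac d\delta\,d^{-\beta|\alpha|}\leq2^{j|\alpha|},\qquad\big|\partial^\alpha\big(\Phi/(cd^\beta)\big)\big|\lesssim d^{-2\beta|\alpha|}\leq2^{j|\alpha|}.
\]
By the chain rule and the bound $\mu(X)\leq r^s$,
\begin{equation}\label{eq:deriv}
\sup_{Q_0}|\partial^\alpha h_1|\lesssim2^{jM}\delta^{-m}r^s\mu(X)\qquad\text{for }|\alpha|=M.
\end{equation}

\medskip\noindent\textsc{Step 4.} Let $J:=\lceil(1+\eta/N)j\rceil$. By Taylor's theorem and the equivalence of norms on polynomials of degree less than $M$, every $Q\in\cD_J$ satisfies
\[
\sup_Q|h_1|\lesssim2^{JN}\int_Q|h_1|+2^{-JM}\max_{|\alpha|=M}\sup_Q|\partial^\alpha h_1|.
\]
Our choice of $M$ gives $2^{(j-J)M}r^s\leq(2^{-j}r^\gamma)^\sigma\leq\delta^\sigma$. By \eqref{eq:deriv}, the last term above is therefore $O(\delta^{\sigma-m}\mu(X))$. Summing over $Q$ and using \eqref{eq:h2} and \eqref{eq:h1}, we conclude that
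\[
\sum_{Q\in\cD_j}\sup_Qh\leq\sum_{Q\in\cD_J}\sup_Qh\lesssim2^{JN}\delta^{\sigma-m}\mu(X)\lesssim2^{j(N+\eta)}\delta^{\sigma-m}\mu(X).
\]
This is \eqref{eq:main} with $p=q=2$.\qed

\begin{thebibliography}{99}

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{Bu} R. E. G. Bushling, \emph{Strong exceptional parameters for the dimension of nonlinear slices}, arXiv:2510.10844 (2025).

\bibitem{CDY} E. Cand\`es, L. Demanet and L. Ying, \emph{A fast butterfly algorithm for the computation of Fourier integral operators}, Multiscale Model. Simul. \textbf{7} (2009), 1727--1750.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem{Fa} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika \textbf{29} (1982), 109--115.

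\bibitem{FM} K. J. Falconer and P. Mattila, \emph{Strong Marstrand theorems and dimensions of sets formed by subsets of hyperplanes}, J. Fractal Geom. \textbf{3} (2016), 319--329.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GPPP} A. Greenleaf, E. A. Palsson, M.-Q. Pham and G. Psaromiligkos, \emph{Pinned configuration sets and slicing theorems via Fourier integral operators}, arXiv:2610.32088 (2026).

\bibitem{JJN} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and J. Niemel\"a, \emph{Transversal mappings between manifolds and non-trivial measures on visible parts}, Real Anal. Exchange \textbf{30} (2004/05), 675--687.

\bibitem{Ma} P. Mattila, \emph{Hausdorff dimension of plane sections and general intersections}, arXiv:2310.07538 (2023).

\bibitem{Or} T. Orponen, \emph{Slicing sets and measures, and the dimension of exceptional parameters}, J. Geom. Anal. \textbf{24} (2014), 47--80.

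\bibitem{OPY} T. Orponen, A. Py\"or\"al\"a and G. Yi, \emph{Furstenberg set theorem for transversal families of functions}, arXiv:2508.19047 (2025).

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

\end{thebibliography}

\end{document}
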